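\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathsf{L}^2}
\newcommand{\sys}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\disc}{\mathrm{disc}}
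\newcommand{\Zin}{Z_{\mathrm{in}}}
\newcommand{\Zout}{Z_{\mathrm{out}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectral classification of Schr\"odinger operators with $\delta$-interactions]{Spectral classification of Schr\"odinger operators with $\delta$-interactions on a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, $\delta$-interaction, inverse spectral problem, essential spectrum, discrete spectrum, spectral multiplicity}

\begin{abstract}
We determine, up to unitary equivalence, all Schr\"odinger operators
\[
-\frac{\dd^2}{\dd x^2}+\sum_{l\in\Z}\gamma_l\,\delta(\cdot-z_l)
\]
on bounded intervals, with separated boundary conditions and with points $z_l$ accumulating only at the endpoints. A self-adjoint operator $A$ occurs if and only if its singular part is simple, its absolutely continuous part has multiplicity at most two, and $\dist(\la,\sigma(A))=O(\sqrt\la)$ as $\la\to+\infty$. In particular, the essential spectrum, the whole discrete spectrum and the spectral type can be prescribed simultaneously, and no semiboundedness is required.
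\end{abstract}

\maketitle

\section{Introduction}

A rough boundary or a singular potential can give a differential operator on a bounded domain a spectrum that is far from discrete. R.~Hempel, L.~Seco and B.~Simon \cite{HSS91} realized every closed subset of $[0,\infty)$ as the essential spectrum of a Neumann Laplacian on a bounded domain. R.~Hempel, T.~Kriecherbauer and P.~Plankensteiner \cite{HKP97} controlled in addition the discrete spectrum in a bounded window; finitely many eigenvalues had been prescribed earlier by Y.~Colin de Verdi\`ere \cite{CdV87}. Absolutely continuous spectrum can also be generated in a bounded region, as examples of D.~Pearson \cite{P75} and B.~Simon \cite{S92} show.

For point interactions in one dimension (see \cite{AGHH05,KM10} for background) these questions were taken up by J.~Behrndt and A.~Khrabustovskyi \cite{BK19,BK21}. The result closest to ours, and the strongest one we know of, is \cite[Theorem~1.1]{BK21}. It provides a Schr\"odinger operator with $\delta$-interactions on a bounded interval that has a prescribed essential spectrum $S_\ess$ and prescribed discrete spectrum in a bounded window $(T_1,T_2)$. The set $S_\ess$ is assumed to be bounded from below, and $S_\ess\cap[T_1,T_2]$ to be the closure of an open set. The eigenvalues outside the window and the spectral type are not prescribed. Here we remove all these restrictions and find exactly what can be prescribed.

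\subsection{The problem and the main results}

Let $(\ell_-,\ell_+)$ be an interval of length $L\le\infty$. Let $(z_l)_{l\in\Z}$ be strictly increasing with $z_l\to\ell_\pm$ as $l\to\pm\infty$, as in the construction of \cite{BK21}, and let $\gamma_l\in\R$. By a \emph{$\delta$-operator} we mean a self-adjoint realization $\HH$ in $\LL(\ell_-,\ell_+)$ of $-\dd^2/\dd x^2+\sum_l\gamma_l\delta(\cdot-z_l)$. Thus $\HH u=-u''$ between the points $z_l$,
\[
u(z_l+0)=u(z_l-0),\qquad u'(z_l+0)-u'(z_l-0)=\gamma_lu(z_l),
\]
and a separated boundary condition is imposed at each limit circle endpoint. If both endpoints are in the limit point case we say that $\HH$ is \emph{limit point}; it is then determined by $(z_l)$ and $(\gamma_l)$ alone. For a nonempty closed set $S\subset\R$ put
\[
\Delta(S)=\limsup_{\la\to+\infty}\frac{\dist(\la,S)}{\sqrt\la}\in[0,\infty].
\]

\begin{theorem}\label{th:main}
A self-adjoint operator $A$ in a separable Hilbert space is unitarily equivalent to a $\delta$-operator on a bounded interval if and only if $\Delta(\sigma(A))<\infty$ and
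\begin{equation}\label{mult}
\text{$A$ has spectral multiplicity at most two, and its singular part is simple.}
\end{equation}
The $\delta$-operator can be chosen to be limit point.
\end{theorem}

This is a consequence of the next theorem, in which the interval is given in advance. We use the convention $1/\infty=0$.

\begin{theorem}\label{th:length}
There is an absolute constant $c_0>0$ such that the following holds for every interval of length $L\le\infty$.
\begin{itemize}
\item[(i)] Every $\delta$-operator $\HH$ on this interval satisfies \eqref{mult} and $\Delta(\sigma(\HH))\le2\pi/L$.
\item[(ii)] If $A$ satisfies \eqref{mult} and $\Delta(\sigma(A))\le c_0/L$, then $A$ is unitarily equivalent to a limit point $\delta$-operator on this interval.
\end{itemize}
\end{theorem}

For $L=\infty$ this is again a complete classification. For a fixed finite $L$ the two constants differ, and we have not optimized them. In that case no criterion in terms of \eqref{mult} and $\Delta$ alone is both necessary and sufficient; see Remark~\ref{rem:fixed}.

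For spectra as sets we obtain the following. We write $S'$ for the set of finite accumulation points of $S$.

\begin{corollary}\label{cor:sets}
Let $S_\ess\subset\R$ be closed and let $S_\disc\subset\R\setminus S_\ess$.
\begin{itemize}
\item[(i)] A $\delta$-operator on some bounded interval with $\sigma_\ess(\HH)=S_\ess$ and $\sigma_\disc(\HH)=S_\disc$ exists if and only if $S=S_\ess\cup S_\disc$ is nonempty, $S'=S_\ess$ and $\Delta(S)<\infty$.
\item[(ii)] Let $S_\disc\subset(T_1,T_2)$ with $-\infty\le T_1<T_2<\infty$, and let any interval be given. A $\delta$-operator on it with $\sigma_\ess(\HH)=S_\ess$ and $\sigma_\disc(\HH)\cap(T_1,T_2)=S_\disc$ exists if and only if $S_\disc'\subset S_\ess$ and $S_\disc'$ contains all isolated points of $S_\ess$ in $(T_1,T_2)$.
\end{itemize}
In both cases all eigenvalues are simple.
\end{corollary}

\begin{proof}
By \eqref{mult} all eigenvalues are simple, so $\sigma_\ess(\HH)=\sigma(\HH)'$. With Theorem~\ref{th:length}(i) this gives necessity. For sufficiency in (i), let $A$ be diagonal with simple eigenvalues forming a dense subset of $S$. In (ii), first enlarge $S$ outside $(T_1,T_2)$. Add the integers greater than $T_2$. For the $l$-th isolated point of $S_\ess$ outside $(T_1,T_2)$, add a sequence converging to it and staying within distance $1/l$. The enlarged set satisfies $S'=S_\ess$ and $\Delta(S)=0$, and Theorem~\ref{th:length}(ii) applies.
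\end{proof}

Part (ii) contains \cite[Theorem~1.1]{BK21}. As another example, every bounded interval carries $\delta$-operators unitarily equivalent to $-\dd^2/\dd x^2$ and to $-\ii\,\dd/\dd x$ in $\LL(\R)$.

\subsection{Outline of the method}

The construction in \cite{BK21} couples short cells weakly. It tunes the lowest eigenvalue of each cell, and the higher ones remain in the spectrum. We therefore proceed differently. We build the potential from the inside out, and represent the parts not yet built by two Herglotz functions $m_\pm$ acting as boundary conditions. The spectrum of every intermediate problem is contained in $\sigma(A)$.

\smallskip\noindent\textbf{1) Resonators.} One of the two functions contains infinitely many narrow resonances. Their parameters are tuned so that all large eigenvalues lie exactly in $\sigma(A)$. This is where the condition on $\Delta$ enters.

\smallskip\noindent\textbf{2) Extension and exchange.} At the other end we attach a steep barrier, which makes the Weyl disc small, and approximate it by $\delta$-interactions. Then the high resonances are moved to this end, so that the first end can be extended in turn.

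\smallskip\noindent\textbf{3) Insertion.} Between these operations we insert compact pieces of the spectral measure of $A$ until it is exhausted.

\smallskip
Each operation disturbs the spectrum already built. The central point is Proposition~\ref{prop:stab}, by which the disturbance can be undone exactly.

Several ingredients are known. Passing from approximate to exact spectral data by a stability argument goes back to \cite{CdV87}. Lemma~\ref{lem:GL} uses the Gelfand--Levitan transformation \cite{GL51}. Our gauges are a local version of the Toda maps of C.~Remling \cite{R17}, which preserve the unitary equivalence class. The necessity of \eqref{mult} is a theorem of I.~S.~Kac \cite{K62}.

\subsection{Organization of the paper}

Section~\ref{sec:pairs} contains preliminaries and the proof of Theorem~\ref{th:length}(i). Resonators, the intermediate problems and the barrier are introduced in Sections~\ref{sec:res}--\ref{sec:bar}. The stability result is proved in Section~\ref{sec:stab}, and the insertion is described in Section~\ref{sec:ins}. Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:length}(ii).

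\section{Pairs of Herglotz functions and the necessary conditions}\label{sec:pairs}

\subsection{Pairs and gauges}

A holomorphic function is called \emph{real} if $f(\bar\la)=\overline{f(\la)}$. A \emph{Herglotz function} is a holomorphic map $m:\CC_+\to\CC_+$, continued by reflection. For a finite measure $\nu$ on $\R$ let $G_\nu(\la)=\int(t-\la)^{-1}\dd\nu(t)$. The integral representations of $m$ and $-1/m$ give $c>0$ with
\begin{equation}\label{pos}
\im m\ge c\,\varpi\,(1+|m|^2)\quad\text{on }\CC_+,\qquad \varpi(\la)=\frac{\im\la}{1+|\la|^2}.
\end{equation}
A sequence of functions is \emph{uniformly positive} on a set if its members with large index satisfy \eqref{pos}, with a common $c$, on the part of that set in $\CC_+$.

With a pair $(h,m)$ of Herglotz functions we associate the vectors $X_-=(1,-h)^T$, $X_+=(1,m)^T$ and the matrix
\[
M=\frac{X_-X_+^T+X_+X_-^T}{2\det(X_+,X_-)}=\frac{1}{h+m}\begin{pmatrix}-1&(h-m)/2\\(h-m)/2&hm\end{pmatrix}.
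\]
A computation gives
\begin{equation}\label{imM}
\im M=\frac{\im m\;X_-X_-^*+\im h\;X_+X_+^*}{|h+m|^2},\qquad \det\im M=\frac{\im h\,\im m}{|h+m|^2}\le\frac14.
\end{equation}
So $M$ is a matrix Herglotz function. Its matrix measure $\Sigma$ is the \emph{spectral measure} of the pair.

A \emph{gauge} is a real holomorphic map $U$ from a conjugation invariant open subset $\Omega$ of the Riemann sphere to $\mathrm{SL}(2,\CC)$. It acts by
\[
U\cdot m=\frac{U_{21}+U_{22}m}{U_{11}+U_{12}m},\qquad U\cdot(h,m)=\bigl(-U\cdot(-h),\,U\cdot m\bigr).
\]
For instance, if $\alpha,\xi$ are real holomorphic and $\alpha$ is close to $1$, then $(h,m)\mapsto(\alpha h-\xi,\alpha m+\xi)$ is the action of a gauge. Write $[X]=\im(X_2\overline{X_1})$. Since $\det U=1$, and $U(\la)-U(\bar\la)=O(\varpi)$ locally by Cauchy's estimates, we have
\begin{equation}\label{bracket}
[UX]=[X]+\varpi\,X^*Q_UX
\end{equation}
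with a locally bounded Hermitian matrix $Q_U$. Moreover $Q_{U_n}\to0$ locally uniformly if $U_n\to\Id$ locally uniformly.

\begin{lemma}\label{lem:gauge}
{\rm(i)} If two Herglotz pairs are related on $\Omega$ by a gauge $U$, then their spectral measures satisfy $\dd\widetilde\Sigma=U\,\dd\Sigma\,U^T$ on $\Omega\cap\R$.

{\rm(ii)} Let $U_n\to\Id$ locally uniformly on $\Omega$. If $(m_n)$ is uniformly positive on a compact subset of $\Omega$, then so are $(U_n\cdot m_n)$ and $(-U_n\cdot(-m_n))$.
\end{lemma}

\begin{proof}
Part (i) follows from $\widetilde M=UMU^T$ and Stieltjes inversion, and part (ii) from \eqref{bracket}.
\end{proof}

We use Weyl theory for $-u''+qu=\la u$ with a real locally finite measure $q$; see \cite{ET13}. Fix a point $x_0$ that is not an atom of $q$. Let $u_\pm$ be the solutions that are square integrable near $\ell_\pm$ and satisfy the boundary condition there, if there is one. Then
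\begin{equation}\label{pair}
\bigl(-u_-'(x_0)/u_-(x_0),\ u_+'(x_0)/u_+(x_0)\bigr)
\end{equation}
is a Herglotz pair, and the operator is unitarily equivalent to multiplication by $\la$ in $\LL(\R;\Sigma)$. Hence $\tr\Sigma$ is a scalar spectral measure, and the rank of $\dd\Sigma/\dd\tr\Sigma$ is the multiplicity function. An endpoint is limit point if and only if some solution for $\la=\ii$ fails to be square integrable near it. In that case the Weyl discs shrink to the corresponding entry of \eqref{pair}.

\subsection{The necessary conditions}

\begin{proof}[Proof of Theorem~\ref{th:length}(i)]
At almost every $t$ with respect to the singular part of $\tr\Sigma$ we have $\tr\im M(t+\ii y)\to\infty$ and $\im M/\tr\im M\to\dd\Sigma/\dd\tr\Sigma$ as $y\downarrow0$. By \eqref{imM} the limit has rank one. This gives \eqref{mult}.

A compact subinterval contains finitely many $z_l$. So for $\la=k^2\to\infty$ there are solutions with $u_k=e^{\ii kx}+O(1/k)$ and $u_k'=\ii ke^{\ii kx}+O(1)$ on it. For $\eta\in C_0^\infty(\ell_-,\ell_+)$ the function $\eta u_k$ lies in the domain of $\HH$, and
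\begin{equation}\label{quasi}
(\HH-k^2)(\eta u_k)=-2\ii k\,\eta'u_k+O(1).
\end{equation}
Hence $\Delta(\sigma(\HH))\le2\inf_\eta\|\eta'\|/\|\eta\|=2\pi/L$.
\end{proof}

\begin{remark}\label{rem:fixed}
The set $S=\{n^2/4:n\in\N,\ n\not\equiv1\bmod3\}$ has $\Delta(S)=1$, as does the spectrum of the Dirichlet Laplacian on $(0,\pi)$. Yet $S$ is not the spectrum of a $\delta$-operator $\HH$ on $(0,\pi)$.

Suppose it were. Take $f=\eta u_k$ with $\supp\eta\subset(0,\pi/30)$ and $\|\eta\|=1$, and let $c(t)=(e^{-\ii t\sqrt\HH}f,f)$. On $S$ the function $e^{-4\pi\ii\sqrt\la/3}$ takes only two cube roots of unity as values. So $|c(4\pi/3)|\ge1/2-o(1)$ as $k\to\infty$.

By \eqref{quasi} and Duhamel's formula, $e^{-\ii t(\HH-k^2)/(2k)}f=\eta(\cdot-t)u_k+o(1)$ for $0\le t\le\tau=9\pi/10$. Since $\|(\HH-k^2)f\|=O(k)$, the same holds for $e^{-\ii t(\sqrt\HH-k)}f$. Now let $t=13\pi/30$. Then $c(\tau-t)=o(1)$, and by finite speed of propagation $\cos(t\sqrt\HH)f$ vanishes for $x>14\pi/30$. This gives the contradiction
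\[
c(4\pi/3)=c(\tau+t)=2\bigl(e^{-\ii\tau\sqrt\HH}f,\cos(t\sqrt\HH)f\bigr)-c(\tau-t)=o(1).
\]
\end{remark}

\section{Resonators}\label{sec:res}

From now on $\la=k^2$, and $s>0$ is a small absolute constant. The constants in $O(s)$ and $O(s^2)$ are absolute, and $s$ is subject to finitely many smallness conditions. Theorem~\ref{th:length}(ii) will be proved with $c_0=s^2$.

A \emph{resonator} is the odd function
\[
\beta_{p,w}(k)=\arctan\frac{w}{p-k}-\arctan\frac{w}{p+k}.
\]
We use it for complex arguments when $|k\pm p|>|w|$, and for real ones when $k\ne\pm p$. If $p,w>0$ and $\zeta=p+\ii w$, then
\begin{equation}\label{blaschke}
e^{2\ii\beta_{p,w}(k)}=\frac{(\zeta-k)(\bar\zeta+k)}{(\bar\zeta-k)(\zeta+k)}
\end{equation}
is a Blaschke product for the upper half-plane. On $k\ge0$ the function $\beta_{p,w}+\pi\mathbf 1_{k>p}$ extends to a continuous increasing function that vanishes at $0$. At infinity, $\beta_{p,w}(k)=-2w/k+O(k^{-3})$.

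Given \emph{nodes} $\kappa_j>0$ and parameters $t_j=(t_j^-,t_j^0,t_j^+)\in\CC^3$, $v_j\in\CC$ for $j\ge J\ge1$, we set
\begin{equation}\label{cluster}
\begin{gathered}
p_j^\pm=\kappa_j+s(\pm1+t_j^\pm),\qquad w_j^\pm=s^2\Bigl(\frac{3}{2\pi}(\kappa_{j+1}-\kappa_j)\pm t_j^0+v_j\Bigr),\\
\beta_j=\beta_{p_j^-,w_j^-}+\beta_{p_j^+,w_j^+},\qquad\beta=\sum_{j\ge J}\beta_j.
\end{gathered}
\end{equation}
The three parameters $t_j$ of the \emph{cluster} $\beta_j$ will place three eigenvalues at given real \emph{targets} $k_{je}$, $e\in\{-1,0,1\}$. The spare parameters $v_j$ are needed only in Section~\ref{sec:stab}.

Define $f=(f_e)_e$ near $0\in\CC^3$ by
\[
f_e(t)=2e+\sum_\pm\frac{3/2\pm t^0}{\pm1+t^\pm-2e}.
\]
Then $f(0)=0$. The $e$-th component of $f'(0)t$ is the value at $x=2e$ of
\[
(1-x^2)^{-2}\Bigl(2t^0(1-x^2)-\tfrac32t^+(1+x)^2-\tfrac32t^-(1-x)^2\Bigr).
\]
A nonzero quadratic polynomial cannot have three roots, so $f'(0)$ is invertible. Fix an absolute constant $r\in(0,1/10)$ such that $t-f'(0)^{-1}f(t)$ has Lipschitz constant at most $1/4$ for $|t|\le r$.

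\begin{hypothesis}\label{hyp}
We have $|\kappa_J-J\pi|\le1$ and $\sum_j|v_j|<s$, and for all $j\ge J$ and all $e$,
\[
|\kappa_{j+1}-\kappa_j-\pi|\le10s^2,\qquad|k_{je}-\kappa_j-2es|\le10s^2,\qquad|t_j|<2r.
\]
\end{hypothesis}

Under this hypothesis
\begin{equation}\label{far}
|\beta_j(k)|\le\mathrm{const}\cdot|k|/j^2\qquad\text{for }j\ge|k|,
\end{equation}
so the series for $\beta$ converges.

\begin{lemma}\label{lem:field}
Assume Hypothesis~\ref{hyp}. Let $j\ge2J-1$, and let $k$ be real with $|k-\kappa_j|\le2$. Then $\sum_{l\ne j}\beta_l(k)$ and $\sum_{l\ne j}|\im\beta_l(k)|$ are $O(s^2)$. Moreover,
\begin{equation}\label{local}
2es+\beta(k_{je})=sf_e(t_j)+O(s^2).
\end{equation}
\end{lemma}

\begin{proof}
The terms with $|l-j|=1$ are $O(s^2)$. The parameter $t_l^0$ cancels in $w_l^-+w_l^+$, so for $|l-j|\ge2$
\[
\beta_l(k)=\frac{3s^2}{\pi}\int_{\kappa_l}^{\kappa_{l+1}}\Bigl(\frac1{x-k}-\frac1{x+k}\Bigr)\dd x+O(s^2)\bigl(|l-j|^{-2}+|v_l|\bigr).
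\]
The integrals are real, and the errors sum to $O(s^2)$. If $j\ge J+2$, the integrals add up to
\[
\log\frac{(k-\kappa_{j-1})(\kappa_{j+2}+k)}{(\kappa_{j+2}-k)(k+\kappa_{j-1})}+\log\frac{k+\kappa_J}{k-\kappa_J},
\]
which is bounded because $j\ge2J-1$. Otherwise $j\le3$, and they add up to the bounded quantity $\log\frac{\kappa_{j+2}+k}{\kappa_{j+2}-k}$. Finally, $2es+\beta_j(k_{je})=sf_e(t_j)+O(s^2)$ by \eqref{cluster}.
\end{proof}

\begin{lemma}\label{lem:tune}
Assume Hypothesis~\ref{hyp} and let $j_0\ge2J-1$. Keep all data fixed except $t=(t_j)_{j\ge j_0}\in\ell^\infty$. Let $W_{je}$, $j\ge j_0$, be holomorphic functions on $\|t\|<2r$ with
\begin{equation}\label{W}
W_{je}(t)=\sin\bigl(2es+\beta(k_{je})\bigr)+O(s^2).
\end{equation}
Then the map $\Psi(t)_j=t_j-s^{-1}f'(0)^{-1}(W_{je}(t))_e$ is a $\frac12$-contraction of the ball $\|t\|\le r$. Its fixed point is the only common zero of the $W_{je}$ in this ball, and has norm $O(s)$. It is real if the $W_{je}$ are real for real $t$.
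\end{lemma}

\begin{proof}
By \eqref{local}, $\Psi(t)_j=t_j-f'(0)^{-1}f(t_j)+O(s)$ for $\|t\|<2r$. By Cauchy's estimates the remainder has Lipschitz constant $O(s)$ for $\|t\|\le r$. Also $\|\Psi(0)\|=O(s)$. The fixed point is the limit of the iterates of $0$.
\end{proof}

Expressions $k\tan\theta$, with $\theta$ containing resonators, are understood as $\ii k(1-e^{2\ii\theta})/(1+e^{2\ii\theta})$, using \eqref{blaschke}. For odd $\theta$ they are functions of $\la$.

\begin{lemma}\label{lem:herg}
Let $K\ge0$, and let $\theta$ be real and odd. Suppose that $e^{2\ii\theta}$ is meromorphic for $|k|\ge K$ and has modulus less than $1$ there when $\im k>0$. Then $m=k\tan\theta$ is finite and negative for negative $\la\le-K^2$. If $m$ is nonconstant and $\im m>0$ on $\{|\la|=K^2\}\cap\CC_+$, then $\im m>0$ on $\{|\la|\ge K^2\}\cap\CC_+$.
\end{lemma}

\begin{proof}
We have $\tan\theta\in\CC_+$ for $\im k>0$, and $\tan\theta$ is imaginary for imaginary $k$. This gives the first claim. In the part $|k|>K$ of the first quadrant, $\arg m\in(0,3\pi/2)$ is a bounded harmonic function. Outside a countable set its boundary values lie in $[0,\pi]$. The maximum principle gives the second claim.
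\end{proof}

\section{Admissible systems}\label{sec:adm}

Let $A$ be as in Theorem~\ref{th:length}(ii). We choose $\la_*\in\sigma(A)$ and replace $A$ by $A-\la_*$. Then $0\in S\coloneqq\sigma(A)$, and we must realize $A$ by a potential of the form
\begin{equation}\label{form}
-\la_*+\sum_l\gamma_l\delta(\cdot-z_l).
\end{equation}
Put $\sqrt S=\{k\ge0:k^2\in S\}$. Then
\begin{equation}\label{dense}
\limsup_{k\to\infty}\dist(k,\sqrt S)=\Delta(S)/2\le s^2/(2L).
\end{equation}

Let $\mu$ be a finite scalar spectral measure of $A$. Let $\R=\mathcal E_1\cup\mathcal E_2$ be a Borel partition such that $A$ has multiplicity $i$ on $\mathcal E_i$. By \eqref{mult}, $\mu|_{\mathcal E_2}$ is absolutely continuous. We say that $\Sigma$ \emph{matches $A$} on a Borel set $C$ if $\tr\Sigma$ and $\mu$ are equivalent on $C$ and $\dd\Sigma/\dd\tr\Sigma$ has rank $i$ almost everywhere on $C\cap\mathcal E_i$. This property is invariant under $\dd\Sigma\mapsto U\dd\Sigma\,U^T$ with pointwise invertible $U$.

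A \emph{system} $\sys=(I,q,m_-,m_+)$ consists of
\begin{itemize}
\item a compact interval $I=[a_-,a_+]\subset(\ell_-,\ell_+)$ with a fixed point $x_0$ in its interior;
\item a real measure $q$ on $(a_-,a_+)$ made of a bounded density and finitely many atoms, none at $x_0$;
\item two Herglotz functions $m_\pm$.
\end{itemize}
Let $u_\pm$ be nontrivial solutions of $-u''+qu=\la u$ with $u_\pm'(a_\pm)=\pm m_\pm u_\pm(a_\pm)$. Since $(\im u'\bar u)'=-\im\la\,|u|^2$, formula \eqref{pair} defines a Herglotz pair at every point of $I$ that is not an atom. The pairs at different points are related by transfer matrices, which are gauges on $\CC$.

The spectral measure $\Sigma$ of $\sys$ is that of the pair at $x_0$, and the \emph{spectrum} of $\sys$ is $\supp\Sigma$. Where $m_\pm$ are meromorphic, the spectrum consists of those $\la$ for which a nontrivial solution satisfies both boundary conditions. A pole of $m_\pm$ stands here for the Dirichlet condition.

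A \emph{tail} is a real odd function $\varphi(k)$, holomorphic at infinity, with $\varphi(k)=-c/k+O(k^{-3})$ and $c>0$. A real function of $\la$ has the form $k\tan\varphi$ with a tail $\varphi$ exactly when it is holomorphic and negative at infinity.

\begin{definition}
A system with $|I|=1$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] There are tails $\varphi_\pm$ such that for large $|k|$ we have $m_\pm=k\tan\varphi_\pm$ at one end, called \emph{closed}, and $m_\pm=k\tan(\varphi_\pm+\beta)$ at the other end. Here $\beta$ is given by \eqref{cluster} with $\kappa_j-j\pi\to0$, $v_j=0$, $w_j^\pm>0$ and real $|t_j|\le r$.
\item[(A2)] Outside a compact set the spectrum consists of points $k_{je}^2$, where $j$ runs through all large integers, $e\in\{-1,0,1\}$, and $|k_{je}-j\pi-2es|\le2s^2$.
\item[(A3)] The spectrum is contained in $S$. There is a compact set $C$, which we keep as part of the data, such that $\Sigma$ matches $A$ on $C$ and $\supp\Sigma\setminus C$ has no finite accumulation point.
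\end{itemize}
A system with $|I|=d$ is admissible if it becomes so after the scaling $x\mapsto x/d$, $k\mapsto dk$, $m_\pm\mapsto d\,m_\pm$, $A\mapsto d^2A$.
\end{definition}

Adding finitely many resonators with $p,w>0$ to a tail gives a tail. So $J$ in (A1) may be increased at will.

\begin{lemma}\label{lem:start}
Every sufficiently short interval $I$ around $x_0$ carries an admissible system.
\end{lemma}

\begin{proof}
After scaling, $|I|=1$ and $\dist(k,\sqrt S)\le s^2$ for all $k\ge0$. Let $J=j_0=1$, $\kappa_j=j\pi$ and $v_j=0$. Choose $k_{je}\in\sqrt S$ within $s^2$ of $j\pi+2es$, and determine $t$ by Lemma~\ref{lem:tune} with $W_{je}=(-1)^j\sin(k_{je}+\beta(k_{je}))$. Put
\[
q=0,\qquad m_+=k\tan\beta_1,\qquad m_-=k\tan(\beta-\beta_1).
\]
By Lemma~\ref{lem:herg} with $K=0$, the functions $m_\pm$ are Herglotz and negative on $(-\infty,0)$. So there is no negative spectrum.

For $k\ge0$, the point $k^2$ is in the spectrum if and only if $k+\beta(k)\in\pi\Z$. The continuous branch of $k+\beta(k)$ increases strictly from $0$. Exactly $2(j-1)+e+1$ of the points $p_l^\pm$ lie below $k_{je}$, so this branch equals $(3j+e-1)\pi$ at $k_{je}$. Hence the spectrum is $\{0\}\cup\{k_{je}^2\}\subset S$. The system is admissible with $\varphi_+=\beta_1$, $\varphi_-=\beta_2$ and $C=\varnothing$.
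\end{proof}

\section{The barrier}\label{sec:bar}

\subsection{A linear potential}

Fix $\eps>0$ and consider $-u''+n^3xu=\la u$ on $[0,\eps]$. Let $u_\la$ and $\psi_\la$ be the solutions with $u_\la(\eps)=1$, $u_\la'(\eps)=0$ and $\psi_\la(0)=0$, $\psi_\la'(0)=1$. Put
\[
B_n(\la)=u_\la'(0)/u_\la(0),\qquad b_n=B_n-B_n(0).
\]
The solutions are combinations of the Airy functions of $nx-\la/n^2$. As $n\to\infty$, their standard asymptotics give $B_n(\la)=n(\mathrm{Ai}'/\mathrm{Ai})(-\la/n^2)+o(1)$ and
\begin{equation}\label{airy}
b_n\to0,\qquad B_n(0)=O(n),\qquad\frac{\psi_\la(x)}{\psi_0(x)}\to1,\qquad\psi_0(x)\ge e^{cn^{3/2}},
\end{equation}
with $c=c(\eps)>0$, locally uniformly in $\la\in\CC$ and uniformly in $x\in[\eps/2,\eps]$.

Let $\chi_n(k)$, $k\ge0$, be the continuous branch of $\arctan(b_n(k^2)/k)$ with $\chi_n(0)=0$. Then $\chi_n\to0$ locally uniformly. For fixed $n$, the usual high energy asymptotics show that $\chi_n(k)-\eps k$ tends to a multiple of $\pi$ as $k\to\infty$. The next lemma says that the barrier creates no sharp resonances.

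\begin{lemma}\label{lem:delay}
There is an absolute constant $C_1$ such that $|\chi_n'(k)|\le C_1\eps+1/(2k)$ for all $k>0$, provided $n$ is large.
\end{lemma}

\begin{proof}
Let $\la>0$, $u=u_\la$, $E=u'^2+(\la-n^3x)u^2$ and $\varrho=\eps-\la/n^3$. Then $E'=-n^3u^2$, so
\[
\int_0^\eps u^2=n^{-3}E(0)+\varrho.
\]
If $\varrho\ge1/(10n)$, then $u\ge1$ on $[\eps-\varrho,\eps]$. Hence $E(0)\ge u'(\eps-\varrho)^2\ge n^6\varrho^4/4$, which gives $\varrho\le4000\,n^{-3}E(0)$. If $0<\varrho<1/(10n)$, then $u\ge\cos1$ on $[\eps-1/n,\eps]$ by Sturm comparison, which gives $\varrho\le\frac12\int u^2$. So $\int u^2\le\mathrm{const}\cdot n^{-3}E(0)$ in all cases. For $\la\ge2n^3\eps$ we also have $\la u^2/2\le E\le E(0)$. Altogether
\[
\int_0^\eps u^2\le\mathrm{const}\cdot\min\{n^{-3},\eps/\la\}\,E(0).
\]
Now $b_n'(\la)=u(0)^{-2}\int u^2$ and $u(0)^{-2}E(0)=B_n^2+\la\le2b_n^2+\la+O(n^2)$. Therefore
\[
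b_n'\le\mathrm{const}\cdot\eps\,(b_n^2+\la)/\la+O(1/n).
\]
Insert this into $\chi_n'=(2k^2b_n'-b_n)/(k^2+b_n^2)$.
\end{proof}

\subsection{The Gelfand--Levitan transformation}

\begin{lemma}\label{lem:GL}
Let $\rho_n\ne0$ be positive measures with bounded masses, supported in a fixed compact interval. For large $n$ there are a real $V_n\in C[0,\eps]$ and a Herglotz function $\widetilde m_n$, holomorphic and negative at infinity, such that the equation $-u''+V_nu=\la u$ has the following properties.
\begin{itemize}
\item[(i)] The solution with $u'(\eps)=\widetilde m_nu(\eps)$ satisfies $u'(0)/u(0)=B_n+G_{\rho_n}$.
\item[(ii)] For $\la=\ii$, the $\LL(0,\eps)$-norm of the solution with $u(0)=0$, $u'(0)=1$ tends to infinity with $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $\psi(x)$ as the element $t\mapsto\psi_t(x)$ of $\LL(\rho_n)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing in this space. Define
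\[
\mathsf G(x)=\Id+\int_0^x\psi\langle\psi,\cdot\rangle,\qquad y=\mathsf G^{-1}\psi,\qquad\omega=\langle y,\psi\rangle,\qquad V_n=n^3x-2\omega'.
\]
Differentiation gives $\mathsf Gy'=\psi'-\omega\psi$ and $\mathsf Gy''=(n^3x-t-\omega'-\langle y',\psi\rangle)\psi-\omega\psi'$. The Lagrange identity gives $\mathsf G(ty)=t\psi-\langle y,\psi'\rangle\psi+\omega\psi'$. Adding the last two identities, we get $y''=(V_n-t)y$.

For $\la\notin\R$ and a solution $u$ of $-u''+n^3xu=\la u$, put
\[
N=\frac{u\psi'-u'\psi}{\la-t},\qquad\widetilde u=u-\langle y,N\rangle.
\]
Then $N'=u\psi$ and $\widetilde u'=u'-\omega u-\langle y',N\rangle$. One more differentiation shows that $-\widetilde u''+V_n\widetilde u=\la\widetilde u$. We also have
\begin{equation}\label{GLid}
\widetilde u(0)=u(0),\qquad\widetilde u'(0)=u'(0)+G_{\rho_n}u(0),\qquad|\widetilde u|^2=|u|^2-\langle\mathsf G^{-1}N,\overline N\rangle'.
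\end{equation}
Consequently $\im(\widetilde u'\overline{\widetilde u})=\im(u'\bar u)+\im\la\,\langle\mathsf G^{-1}N,\overline N\rangle$, since the two sides agree at $0$ and have the same derivative.

Take $u=u_\la$ and $\widetilde m_n=\widetilde u'(\eps)/\widetilde u(\eps)$. For large $n$, both $\psi_t(\eps)$ and $\psi_t'(\eps)$ are positive on $\supp\rho_n$. So the last identity shows that $\widetilde m_n$ is Herglotz. It is holomorphic at infinity with value $-\omega(\eps)<0$, and (i) follows from \eqref{GLid}.

For (ii) let $\mathsf F:\LL(0,\eps)\to\LL(\rho_n)$ be given by $(\mathsf Fg)(t)=\int g\psi_t$, and take $u=\psi_\ii$. Then $N(\eps)=\mathsf F\psi_\ii$ and $\mathsf G(\eps)=\Id+\mathsf F\mathsf F^*$. By \eqref{GLid} and the Cauchy--Schwarz inequality, for every $g\ne0$,
\[
\|\widetilde\psi_\ii\|^2=\bigl((\Id+\mathsf F^*\mathsf F)^{-1}\psi_\ii,\psi_\ii\bigr)\ge\frac{|\int g\psi_\ii|^2}{\|g\|^2+\|\mathsf Fg\|^2}.
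\]
Fix a polynomial $P$ with $P(\ii)=1$ and a nonzero $\eta\ge0$ in $C_0^\infty(\eps/2,\eps)$. Let
\[
g=P(-\dd^2/\dd x^2+n^3x)\,\eta\Big/\int\eta\psi_0.
\]
By \eqref{airy}, $\|g\|\to0$ and $\int g\psi_\la\to P(\la)$ locally uniformly. By Runge's theorem $P$ can be taken arbitrarily small on the fixed compact interval. This proves (ii).
\end{proof}

\section{Stability of admissible systems}\label{sec:stab}

Let $\sys$ be admissible. After scaling and, if necessary, reflection, $|I|=1$ and the right end is closed. Let $T$ be the transfer matrix from $a_-$ to $a_+$. The pair at $a_+$ is $(h,m_+)$, where $h=-T\cdot(-m_-)$. We consider a sequence of perturbations of exactly one of the following four kinds.
\begin{itemize}
\item[(P)] \emph{Potential.} The measure $q$ is replaced by measures $q_n$ of the same type with bounded total variation, whose transfer matrices $T_n$ converge to $T$ locally uniformly.
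\item[(E)] \emph{Exchange.} The clusters with $j>n$ are moved to the right end.
\item[(B)] \emph{Barrier.} The function $b_n$ of Section~\ref{sec:bar}, with a fixed $\eps\le s^3$, is added to $m_+$.
\item[(I)] \emph{Insertion.} We are given Herglotz pairs $(\hat h_n,\hat m_n)$ that arise from $(h,m_+)$, outside a fixed disc, by gauges tending to $\Id$. The sequences $\hat m_n$ and $-T^{-1}\cdot(-\hat h_n)$ are uniformly positive on bounded sets.
\end{itemize}
Data not mentioned keep the values $q_n=q$, $b_n=\chi_n=0$ and $(\hat h_n,\hat m_n)=(h,m_+)$.

\begin{proposition}\label{prop:stab}
There are arbitrarily large discs $D=\{|\la|<K^2\}$ with the following property. For large $n$ there are Herglotz functions $m_\pm^n$ such that the system $\sys_n=(I,q_n,m_-^n,m_+^n+b_n)$ satisfies:
\begin{itemize}
\item[(i)] In $D$ its pair at $a_+$ is $U_n\cdot(\hat h_n,\hat m_n)$, with gauges $U_n\to\Id$ uniformly on $D$.
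\item[(ii)] Its spectrum outside $D$ is a sequence in $S$ tending to $+\infty$.
\item[(iii)] In the cases {\rm(P)}, {\rm(E)} and {\rm(I)} it satisfies {\rm(A1)} and {\rm(A2)}. The closed end is the left one in case {\rm(E)} and the right one otherwise.
\item[(iv)] In case {\rm(B)}, $m_+^n$ is holomorphic outside $\overline D$, including infinity, and tends to $m_+$ uniformly there. The function $m_-^n$ and the spectrum are as required by {\rm(A1)} and {\rm(A2)} for an interval of length $1+\eps$ with closed right end.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: the disc and the targets.}
Increase $J$ so that $|\kappa_j-j\pi|\le s^2$ and the bound in (A2) hold for $j\ge J$. For real $k$, let $\mathsf T_n(k)$ be the matrix $T_n(k^2)$ in the coordinates $(u,-u'/k)$. It differs from the rotation by the angle $k$ by $O(1/k)$, uniformly in $n$.

Choose $j_0\ge2J$ large, and $K$ within $1/10$ of $(j_0-\frac12)\pi$, so that the following holds for large $n$.
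\begin{itemize}
\item For $|k|\ge K$ the tails are holomorphic and $|\varphi_\pm|\le s^2$. If also $\im k>0$, then $\im\varphi_\pm\ge c\im(-1/k)$ with some $c>0$.
\item For real $k\ge K$ we have $\dist(k,\sqrt S)\le s^2$ and $|\chi_n'(k)|\le s^2$, and $\mathsf T_n(k)$ is within $s^2$ of the rotation. Here we use \eqref{dense} and Lemma~\ref{lem:delay}.
\item We have $\int|u'|^2+\int|u|^2\dd q_n>-K^2\int|u|^2$ for all nonzero $u\in H^1(I)$.
\item The spectrum of $\sys$ outside $D$ is $\{k_{je}^2:j\ge j_0\}$, and $D$ contains the closure of the disc in (I).
\item On $\Gamma=\partial D$ the functions $m_\pm$ and $h$ are holomorphic, and $h+m_+\ne0$. This excludes only a discrete set of large $K$.
\end{itemize}

Except in case (B), we keep the nodes and the targets: $\kappa_j^n=\kappa_j$ and $k_{je}^n=k_{je}$. In case (B) we keep them for $j\le J_n$, where $J_n\to\infty$ so slowly that $|\chi_n|\le s^2$ on $[0,\kappa_{J_n+1}]$. For $j>J_n$ we define $\kappa_j^n>K$ by $\kappa_j^n+\chi_n(\kappa_j^n)=j\pi$, and choose $k_{je}^n\in\sqrt S$ within $s^2$ of $\kappa_j^n+2es$. In all cases the nodes and targets satisfy Hypothesis~\ref{hyp}, and
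\begin{equation}\label{phase}
k_{je}^n+\chi_n(k_{je}^n)=j\pi+2es+O(s^2),\qquad j\ge j_0.
\end{equation}

\smallskip\noindent\textbf{Step 2: the unknowns.}
Let $Z$ be the Banach algebra $H^1(\Gamma)$. Let $\Zin$ and $\Zout$ consist of its elements that extend holomorphically to $D$ and to the exterior of $D$ including infinity, respectively. The unknowns are $t=(t_j)_{j\ge j_0}$ with $\|t\|<2r$, and a small vector
\[
y=(g_-,g_+,a,\xi,v)\in Y=\Zout^2\times\Zin^2\times\CC^N,\qquad v=(v_j)_{j_0\le j<j_0+N}.
\]
The number $N$ is fixed in Step~5. All other $t_j$ and $v_j$ keep their values from $\sys$. Form the clusters \eqref{cluster} with the nodes $\kappa_j^n$. Let $\beta_+^n=\sum_{j>n}\beta_j$ in case (E) and $\beta_+^n=0$ otherwise, and let $\beta_-^n=\beta-\beta_+^n$. For $|k|\ge K$ put
\begin{equation}\label{outer}
\theta_\pm^n=\varphi_\pm+\frac{g_\pm(k^2)}{k}+\beta_\pm^n,\qquad m_\pm^n=k\tan\theta_\pm^n,\qquad h_n=-T_n\cdot(-m_-^n).
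\end{equation}
We omit the index $n$ for the same objects formed without any perturbation. At $y=0$ and at the parameter sequence $t^*$ of $\sys$ they are the data of $\sys$. The unknowns are allowed to be complex, and all maps below send real unknowns to real values.

\smallskip\noindent\textbf{Step 3: the equations outside $D$.}
Let $\mathbf e(\theta)=(\cos\theta,\sin\theta)^T$ and let $k\ge K$ be real. In the coordinates $(u,-u'/k)$ at $a_+$, the two boundary conditions of $\sys_n$ are represented by the vectors
\[
\mathbf x_-=\mathsf T_n\mathbf e(\theta_-^n),\qquad\mathbf x_+=\mathbf e(-\chi_n-\theta_+^n)+(\sin\chi_n\sin\theta_+^n,\,0)^T.
\]
The last term is $O(s^2)$, because either $\chi_n=0$ or $\beta_+^n=0$. Let $W_{je}^n(y,t)$ be the value of $(-1)^j\det(\mathbf x_+,\mathbf x_-)$ at $k_{je}^n$. By Lemma~\ref{lem:field}, $\im\theta_\pm^n=O(s)$ there. Hence
\[
\det(\mathbf x_+,\mathbf x_-)=\sin(k+\chi_n+\beta)+O(s^2)\qquad\text{at }k=k_{je}^n,
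\]
and \eqref{phase} gives \eqref{W}.

Lemma~\ref{lem:tune} now provides contractions $\Psi_n(y,\cdot)$ and $\Psi(y,\cdot)$ with fixed points $t^n(y)$ and $t(y)$ of norm $O(s)$. These are holomorphic in $y$, being uniform limits of the iterates of $0$. By uniqueness, $t(0)=t^*$.

By \eqref{far}, each coordinate of $\Psi_n(y,t)-\Psi(y,t')$ tends to zero, uniformly in $y$, when $n\to\infty$ and $t-t'\to0$ coordinatewise. By induction, the $l$-th iterates of $0$ converge coordinatewise, uniformly in $y$. They lie within $2^{-l}r$ of the fixed points. Therefore
\begin{equation}\label{tconv}
t_j^n(y)\to t_j(y)\quad\text{for every $j$, uniformly in $y$.}
\end{equation}

\smallskip\noindent\textbf{Step 4: the equations on $\Gamma$.}
Substitute $t=t^n(y)$ in \eqref{outer} and define
\[
\Phi_n(y)=\bigl(h_n-(1+a)\hat h_n+\xi,\ \ m_+^n+b_n-(1+a)\hat m_n-\xi\bigr)\big|_\Gamma\in Z^2.
\]
The circle $|k|=K$ has distance greater than $1$ from all points $\pm p_j^\pm$. By \eqref{far}, \eqref{tconv} and Step~1, the map $\Phi$ and the maps $\Phi_n$ with large $n$ are holomorphic and bounded on a fixed ball around $0\in Y$. On this ball $\Phi_n\to\Phi$ uniformly. Moreover $\Phi(0)=0$.

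\smallskip\noindent\textbf{Step 5: $\Phi'(0)$ is onto if $N$ is large.}
Let $\dot\beta$ be the variation of $\beta$ caused by $v$ and by a variation $\dot t$ of $t$, and put $\eta=g_-+k\dot\beta$. With $\dot t=t'(0)y$ we have
\begin{equation}\label{lin}
\Phi'(0)y=\bigl(\omega_-\eta-ah+\xi,\ \ \omega_+g_+-am_+-\xi\bigr).
\end{equation}
Here $\omega_+=\cos^{-2}\varphi_+$ is invertible in $\Zout$. The function $\omega_-=(\partial h/\partial m_-)\cos^{-2}\theta_-$ is holomorphic and has no zeros near $\Gamma$.

We first show that the range has finite codimension, already for $v=0$. The map $\dot t\mapsto k\dot\beta|_\Gamma$ is compact, since the $j$-th cluster contributes $O(j^{-2})$. Let $\Pi$ be the Riesz projection onto $\Zin$, and substitute $\xi=\xi_1-\Pi(am_+)$. The map $a\mapsto am_+-\Pi(am_+)$ is compact, as one sees by approximating $m_+$ by Laurent polynomials. So, up to a compact operator, \eqref{lin} equals
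\[
\bigl(\omega_-g_--a(h+m_+)+\xi_1,\ \ \omega_+g_+-\xi_1\bigr).
\]
The second component runs through all of $Z$ as $(g_+,\xi_1)$ varies. Factor $(h+m_+)/\omega_-=\la^\varkappa e^{a_0}e^{g_0}$ with $\varkappa\in\Z$, $a_0\in\Zin$ and $g_0\in\Zout$. As $(g_-,a)$ varies, $\omega_-g_--a(h+m_+)$ runs through $\omega_-e^{g_0}(\Zout+\la^\varkappa\Zin)$, which has finite codimension. Having a closed range of finite codimension is stable under compact perturbations \cite[Theorem~IV.5.26]{K66}, so the claim follows.

The ranges increase with $N$. It therefore suffices to show that a continuous functional $(\Lambda_-,\Lambda_+)$ on $Z^2$ that annihilates them for all $N$ is zero.

The functional $\dot t\mapsto\Lambda_-(\omega_-k\dot\beta)$ is given by an $\ell^1$-sequence. The operator $\partial_t\Psi$ on $\ell^\infty$ has norm at most $1/2$ and, by \eqref{far}, is given by a matrix with summable rows. Hence the inverse of $\partial_tW=sf'(0)(\Id-\partial_t\Psi)$ is the adjoint of a bounded operator on $\ell^1$. So there are Lagrange multipliers $(c_{je})\in\ell^1$ such that
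\[
\Lambda_-(\omega_-\eta-ah+\xi)+\Lambda_+(\omega_+g_+-am_+-\xi)+\sum_{j,e}c_{je}\,W_{je}'(0,t^*)(y,\dot t)
\]
does not depend on $\dot t$. This expression vanishes for $\dot t=t'(0)y$, and hence for all $(y,\dot t)$.

Take $g_+=a=\xi=0$. The function $W_{je}$ depends on $g_-$, $t$ and $v$ only through $\theta_-(k_{je})$, with uniformly bounded derivative. So there is $(d_{je})\in\ell^1$ with
\begin{equation}\label{Xi}
\Xi(\eta)\coloneqq\Lambda_-(\omega_-\eta)+\sum_{j,e}d_{je}\,\eta(k_{je}^2)=0
\end{equation}
for all $\eta=g_-+k\dot\beta$, where now $g_-$, $\dot t$ and the finitely supported sequence $v$ are independent.

The four parameters $(t_j,v_j)$ move $p_j^\pm$ and $w_j^\pm$ independently. By \eqref{blaschke},
\[
k\,\partial_\zeta\beta_{p,w}=\frac{\ii\la}{\la-\zeta^2},\qquad k\,\partial_{\bar\zeta}\beta_{p,w}=\frac{-\ii\la}{\la-\bar\zeta^2}.
\]
Consider the meromorphic function $\mathcal C(z)=\Xi\bigl((\cdot-z)^{-1}\bigr)$ on $|z|>K^2$. Since $\Xi(1)=0$, each $j\ge j_0$ gives it the \emph{four} zeros $(p_j^\pm+\ii w_j^\pm)^2$, $(p_j^\pm-\ii w_j^\pm)^2$, and at most the \emph{three} simple poles $k_{je}^2$. If $\mathcal C\not\equiv0$, Jensen's formula for an annulus shows that the mean of $\log|\mathcal C|$ over the circle $|z|=(j+\frac12)^2\pi^2$ tends to $+\infty$ with $j$. But $\mathcal C$ is uniformly bounded on these circles. Hence $\mathcal C\equiv0$.

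It follows that all $d_{je}$ vanish. The functional $\Lambda_-(\omega_-\,\cdot)$ then annihilates $\Zout$ by \eqref{Xi}. It also annihilates the functions $(\cdot-z)^{-1}$ with $|z|>K^2$, whose span is dense in $\Zin$. So $\Lambda_-=0$. Finally $\Lambda_+$ annihilates $\omega_+\Zout+\Zin=Z$, so $\Lambda_+=0$.

\smallskip\noindent\textbf{Step 6: solution and positivity.}
Let $\mathcal R$ be a real bounded right inverse of $\Phi'(0)$. By Cauchy's estimates, $\Phi_n\circ\mathcal R\to\Phi\circ\mathcal R$ in $C^1$ near $0$, and the limit has derivative $\Id$ at $0$. The contraction principle gives real $y_n\to0$ with $\Phi_n(y_n)=0$. From now on $y=y_n$ and $t=t^n(y_n)$.

Let $U_n$ be the gauge on $D$ acting by $m\mapsto(1+a)m+\xi$. In $D$ we define $m_\pm^n$ by
\[
(h_n,m_+^n+b_n)=U_n\cdot(\hat h_n,\hat m_n),\qquad m_-^n=-T_n^{-1}\cdot(-h_n).
\]
On $\Gamma$ this agrees with \eqref{outer}. So $m_\pm^n$ are real holomorphic in a fixed annulus around $\Gamma$, and tend to $m_\pm$ uniformly there.

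We check that $\im m_\pm^n>0$ on $\CC_+$ for large $n$. In a slightly thinner annulus this follows from \eqref{pos} and Lemma~\ref{lem:gauge}(ii), because adding $m_\pm^n-m_\pm$ is a gauge close to $\Id$. In the rest of $D$ it follows from the same lemma. Indeed, $m_+^n$ and $m_-^n$ arise there from the uniformly positive functions $\hat m_n$ and $-T^{-1}\cdot(-\hat h_n)$ by gauges tending to $\Id$. For the exterior, take $K'>K$ with the circle $|\la|=K'^2$ in the thinner annulus. For $|k|\ge K'$, Cauchy's estimates give $|\im(g_\pm(k^2)/k)|\le o(1)|\im(1/k)|$. So $|e^{2\ii\theta_\pm^n}|<1$ there when $\im k>0$, and Lemma~\ref{lem:herg} applies. Thus $m_\pm^n$ are Herglotz functions, and (i) holds.

\smallskip\noindent\textbf{Step 7: the spectrum outside $D$.}
On $(-\infty,-K^2]$ the functions $m_\pm^n$ are negative, by Lemma~\ref{lem:herg} and the convergence near $\Gamma$. Also $b_n\le0$ there. A solution satisfying both boundary conditions would obey $\la\int|u|^2\ge\int|u'|^2+\int|u|^2\dd q_n$, which Step~1 excludes.

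For $k\ge K$ let $\Theta(k)$ be a continuous angle from $\mathbf x_+$ to $\mathbf x_-$. Then $k^2$ is in the spectrum if and only if $\Theta(k)\in\pi\Z$. Modulo $\pi$ we have $\Theta=\arctan(h_n/k)+\arctan(m/k)$, where $m=m_+^n+b_n$. At a point of the spectrum, $h_n=-m$ and
\[
\Theta'(k)=\frac{2(h_n+m)'(k^2)}{1+m^2/k^2}>0.
\]
At a common pole one uses $-1/h_n$ and $-1/m$ in the same way. So $\Theta$ crosses $\pi\Z$ only upwards, and takes each such value at most once.

We may choose $\Theta$ within $O(s^2)$ of the continuous branch of $k+\chi_n+\beta$. By Lemma~\ref{lem:field}, \eqref{phase} and $W_{je}^n=0$,
\[
\Theta(k_{je}^n)=(3j-2J+e+1)\pi,\qquad\Theta(k_{j_0,-1}^n)-\pi<\Theta(K)<\Theta(k_{j_0,-1}^n).
\]
The values at the targets are consecutive multiples of $\pi$. Hence the spectrum outside $D$ is exactly $\{(k_{je}^n)^2:j\ge j_0\}$, which proves (ii).

The functions $\varphi_\pm+g_\pm(k^2)/k$ are tails for large $n$. We absorb into the left tail the clusters with $j<j_0+N$, and in case (E) all clusters with $j\le n$. This gives (iii).

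In case (B), a shift of the index $j$ gives $(1+\eps)\kappa_j^n-j\pi\to0$ as $j\to\infty$. Scaling by $1+\eps$ changes $t_j$ by $O(s^3)$, so $|t_j|=O(s)\le r$ still holds. For large $j$ we also have $|(1+\eps)k_{je}^n-j\pi-2es|\le2s^2$. This proves (iv).
\end{proof}

\section{Insertion of spectrum}\label{sec:ins}

Let $\sys$ be as in Section~\ref{sec:stab}. Let $B$ be an open disc with real centre $\la_0$ and $\overline B\cap C=\varnothing$. We call $B$ \emph{good} if, after a constant gauge $\mathcal O\in\mathrm{SO}(2)$, the pair $(h,m)$ at $a_+$ is holomorphic on $\overline B$, and $F=h+m$ has either no zero in $\overline B$ (\emph{type}~I) or $\la_0$ as its only zero there (\emph{type}~II).

By (A3), $M$ is meromorphic off $C$, and hence so is the pair. Therefore every $\la_0\in\R\setminus C$ is the centre of arbitrarily small good discs. They are of type II exactly when $\la_0$ is in the spectrum.

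\begin{lemma}\label{lem:ins}
Let $B$ be good. Let $P_n\subset B\cap\R$ be compact sets with $\mu(P_n)>0$, each contained in $\mathcal E_1$ or in $\mathcal E_2$. For type~{\rm I} assume that $P_n$ does not depend on $n$. For type~{\rm II} assume that $\max_{t\in P_n}|t-\la_0|\to0$.

Then there are pairs as in {\rm(I)}, the disc in {\rm(I)} being a smaller concentric disc $B'$, whose spectral measures vanish on $(B\cap\R)\setminus P_n$ and match $A$ on $P_n$.
\end{lemma}

\begin{proof}
We work with the rotated pair $(h,m)$ and undo $\mathcal O$ at the end. Choose $B'$ containing all $P_n$. Let $\nu_n$ be a positive multiple of $\mu|_{P_n}$. For type I let its mass be $1/n$, and put $\nu=0$. For type II normalize it by $\int F(t)(t-\la_0)^{-1}\dd\nu_n=1$, and put $\nu=\delta_{\la_0}/F'(\la_0)$. In both cases $\nu_n\to\nu$ weakly and $\int|F|\,\dd\nu_n\to0$. Define
\[
\frac1{\alpha_n(\la)}=1-\int\frac{F(t)\,\dd\nu_n(t)}{t-\la},\qquad F_n=\alpha_nF.
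\]
Then $\alpha_n\to1$ uniformly outside $B'$. On $\overline B$,
\[
-\frac1{F_n}=G_{\nu_n}+u_n,\qquad u_n(\la)=\frac1{F(\la)}\Bigl(\int\frac{F(t)-F(\la)}{t-\la}\,\dd\nu_n(t)-1\Bigr).
\]
By the normalization, $u_n$ is holomorphic in a fixed neighbourhood of $\overline B$, and it converges there to $-1/F-G_\nu$. This limit is a Herglotz function. It is not a real constant, since the spectrum of $\sys$ is infinite and so $F$ is not rational. Hence $\im F_n>0$ on $B\cap\CC_+$ for large $n$.

On the annulus $B\setminus\overline{B'}$ take the Laurent decomposition $F_n-F=R_n+d_n$. Here $d_n\to0$ is holomorphic in $B$, and $R_n\to0$ is holomorphic outside $\overline{B'}$ and vanishes at infinity. The formula $R_n=F_n-F-d_n$ extends $R_n$ to $\CC_+$, with $\liminf\im R_n\ge0$ along $\R$. So $R_n=G_{\tau_n}$ for a positive measure $\tau_n$ on $\overline{B'}\cap\R$ whose mass tends to zero.

Put $\tau_n^-=0$ if $P_n\subset\mathcal E_1$. If $P_n\subset\mathcal E_2$, let $\tau_n^-$ be one half of the absolutely continuous part of $\tau_n$. Let $R_n^-=G_{\tau_n^-}$ and $R_n^+=R_n-R_n^-$. Take a second Laurent decomposition
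\[
(\alpha_n-1)h-R_n^-=\xi_n^{\rm in}+\xi_n^{\rm out},
\]
both parts of which tend to zero, and set
\[
(\hat h_n,\hat m_n)=\begin{cases}(\alpha_nh-\xi_n^{\rm out},\ \alpha_nm+\xi_n^{\rm out})&\text{outside }\overline{B'},\\(h+R_n^-+\xi_n^{\rm in},\ m+R_n^++d_n-\xi_n^{\rm in})&\text{in }B.\end{cases}
\]
The two definitions agree on the annulus, and $\hat h_n+\hat m_n=F_n$.

We check positivity. Outside a disc between $B'$ and $B$, all the required inequalities follow from Lemma~\ref{lem:gauge}(ii). Inside this disc $h$ is bounded. Let $V=(\mathcal OT)^{-1}$. By \eqref{pos} for $m_-$ we have $-[V(1,-h)^T]\ge c\im\la$. By the Cauchy--Schwarz inequality, $\im\la\,|R_n^-|^2\le\tau_n(\R)\im R_n^-$. So \eqref{bracket} gives, for large $n$,
\[
-[V(1,-\hat h_n)^T]\ge\im R_n^-+\im\la\,\bigl(c-o(1)-\mathrm{const}\,(|R_n^-|+|R_n^-|^2)\bigr)\ge\frac c2\im\la\,(1+|R_n^-|^2).
\]
Thus $-V\cdot(-\hat h_n)$ is uniformly positive there. The same estimate with $V=\Id$ applies to $\hat h_n$ and to $\hat m_n$. So these are Herglotz functions, and the requirements in (I) are met.

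It remains to identify the spectral measure in $B$. If $P_n\subset\mathcal E_1$, then $\hat h_n$ is holomorphic in $B$. The pair is then related there by a gauge to $(0,F_n)$, whose matrix $M$ has the measure $\diag(\nu_n,0)$.

Now let $P_n\subset\mathcal E_2$. Almost everywhere on $B\cap\R$ we have $\im\hat h_n=\im\hat m_n=\frac12\im F_n$, and this is positive exactly where $\dd\nu_n/\dd t>0$. By \eqref{imM}, the absolutely continuous part has rank two on that set and vanishes elsewhere in $B$. The upper left entry of the measure is $\nu_n$, which is absolutely continuous. So the singular part in $B$ has the form $\diag(0,\sigma)$. Evaluating the quadratic form of $\im M$ in \eqref{imM} at the vector $(\overline{\hat h_n},1)^T$ gives $\im\hat h_n\ge\im G_\sigma$. Hence $\sigma\le\tau_n^-$, and so $\sigma=0$.
\end{proof}

\section{Construction of the operator}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:length}(ii)]
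Proposition~\ref{prop:stab}, with $D\supset C$ and $n$ large, yields four operations on admissible systems. We describe them for a closed right end and $|I|=1$. In each case (A3) is preserved, by parts (i) and (ii) of the proposition and Lemma~\ref{lem:gauge}(i).

\smallskip\noindent\emph{Insertion.} Apply case (I) to the pairs of Lemma~\ref{lem:ins}. The set $C$ is replaced by $C\cup P_n$.

\smallskip\noindent\emph{Extension.} Apply case (B). By (iv), $m_+^n=m_+^n(\infty)+G_{\rho_n}$ with measures $\rho_n$ as in Lemma~\ref{lem:GL}. Attach $[a_+,a_++\eps]$ to $I$, with the potential $V_n(\cdot-a_+)$ and the boundary function $\widetilde m_n$. Place an atom of mass $B_n(0)-m_+^n(\infty)$ at $a_+$. By Lemma~\ref{lem:GL}(i), the new system has the same pair at $x_0$ as $\sys_n$, and it is admissible.

Let $u_1,u_2$ be the solutions for $\la=\ii$ with data $(1,0)$ and $(0,1)$ at $x_0$. The solution in Lemma~\ref{lem:GL}(ii) is a combination of them with coefficients independent of $n$. Hence
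\begin{equation}\label{LP}
\int_{x_0}^{a_++\eps}\bigl(|u_1|^2+|u_2|^2\bigr)\dd x\to\infty\qquad\text{as }n\to\infty.
\end{equation}

\smallskip\noindent\emph{Discretization.} Suppose that $q$ has a continuous density $V$ on a subinterval. Divide this subinterval into $n$ equal cells. In each cell replace $V$ by the constant $-\la_*$ plus one interior atom, not at $x_0$, of mass $\int_{\rm cell}(V+\la_*)$. The total variations stay bounded and the distribution functions converge uniformly. By the Volterra equation, the solutions converge uniformly in $x$, and the transfer matrices between $a_-$, $x_0$ and $a_+$ converge, in both cases locally uniformly in $\la$. Apply case (P).

\smallskip\noindent\emph{Exchange.} Apply case (E).

\smallskip
Put $B=\varnothing$ for the last three operations. In every operation the old and the new pair at $x_0$ are related on $D\setminus B$ by a gauge that tends to $\Id$ uniformly as $n\to\infty$. In particular, the new spectral measure tends vaguely to the old one. For an insertion of type I, its mass on $B$ is carried by a fixed compact set of old measure zero, and therefore tends to zero.

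\smallskip\noindent\textbf{The iteration.}
Start with a system from Lemma~\ref{lem:start} on an interval $I_0$, and discretize its potential. For $N=1,2,\dots$, stage $N$ consists of the following finitely many operations. Lengths and energies now refer to the original scale.
\begin{enumerate}
\item For each of the finitely many points of the spectrum in $[-N,N]\setminus C$, perform an insertion of type II in a disc of radius less than $1$. Suitable sets $P_n$ exist because the point lies in $S=\supp\mu$. Afterwards $\Sigma|_{[-N,N]}$ is carried by $C$.
\item By insertions of type I, achieve $\mu((-N,N)\setminus C)<1/N$. To do so, approximate the two sets $\mathcal E_i\cap(-N,N)\setminus C$ from inside by compact sets. By the Vitali covering theorem for $\mu$, these are covered up to small measure by finitely many good discs with disjoint closures, each meeting only one of the two compact sets. Treat the discs one after another. The remaining ones stay good if $n$ is large.
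\item Extend the closed end by the smaller of $s^3|I_0|$ and half its distance to the corresponding endpoint $\ell_\pm$. Make the integral in \eqref{LP} greater than $N$.
\item Discretize the new part of the potential, keeping this integral greater than $N$.
\item Perform an exchange.
\end{enumerate}
Number the operations of all stages by $l=1,2,\dots$, and let $\Sigma_l$ and $C_l$ be the data after the $l$-th one. If this operation belongs to stage $N$, take $D\supset[-N,N]$. Take $n$ so large that the gauge is within $2^{-l}$ of $\Id$ on $[-N,N]\setminus B$ and, for an insertion of type I, $\tr\Sigma_l(B\cap\R)\le2^{-l}$. After stage $N$, the restriction of $\Sigma_l$ to $[-N,N]$ remains carried by $C_l$.

\smallskip\noindent\textbf{The limit operator.}
The two ends are extended alternately, so the intervals exhaust $(\ell_-,\ell_+)$. A part of the potential that has been discretized is never changed again. We obtain a potential of the form \eqref{form}, whose interaction points accumulate only at $\ell_\pm$. By items (3) and (4), both endpoints are in the limit point case.

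Let $\Sigma$ be the spectral measure of the resulting self-adjoint operator. At the end of each stage, the entries of the pair at $x_0$ lie in the Weyl discs of the final potential at the current points $a_\pm$. So these pairs converge to the pair of the operator, and the corresponding $\Sigma_l$ converge vaguely to $\Sigma$.

Fix $N$. After stage $N+1$, no disc of type II meets $[-N,N]$. So on this interval, for all large $l$,
\[
\dd\Sigma_l=U_l\,\dd\Sigma_{l-1}\,U_l^T+\dd\Sigma_l^{\rm new},\qquad\|U_l-\Id\|\le2^{-l}.
\]
Here we put $U_l=\Id$ on $B$, and $\Sigma_l^{\rm new}$ is carried by $C_l\setminus C_{l-1}$ and has trace mass at most $2^{-l}$. Hence $\Sigma_l\to\Sigma$ in total variation on $(-N,N)$, and $\Sigma$ is carried there by $\bigcup_lC_l$. On $C_l\cap(-N,N)$ we have $\dd\Sigma=U\dd\Sigma_lU^T$, where the product $U=\cdots U_{l+2}U_{l+1}$ converges uniformly and has determinant one. So $\Sigma$ matches $A$ on this set.

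By item (2), $\bigcup_lC_l$ also carries $\mu$. Since $N$ was arbitrary, $\Sigma$ matches $A$ on $\R$. The operator therefore has the same measure class and the same multiplicity function as $A$, and is unitarily equivalent to it. Adding $\la_*$ to both operators completes the proof.
\end{proof}

Theorem~\ref{th:main} follows from Theorem~\ref{th:length} by choosing a finite $L$ with $L\,\Delta(\sigma(A))\le c_0$.

\begin{thebibliography}{99}

\bibitem{AGHH05}
S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden,
Solvable Models in Quantum Mechanics, 2nd ed., AMS Chelsea Publishing, Providence, RI, 2005.

\bibitem{BK19}
J.~Behrndt, A.~Khrabustovskyi,
Construction of self-adjoint differential operators with prescribed spectral properties, arXiv:1911.04781.

\bibitem{BK21}
J.~Behrndt, A.~Khrabustovskyi,
Singular Schr\"odinger operators with prescribed spectral properties, arXiv:2106.07184.

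\bibitem{CdV87}
Y.~Colin de Verdi\`ere,
Construction de laplaciens dont une partie finie du spectre est donn\'ee,
Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 599--615.

\bibitem{ET13}
J.~Eckhardt, G.~Teschl,
Sturm--Liouville operators with measure-valued coefficients,
J. Anal. Math. 120 (2013), 151--224.

\bibitem{GL51}
I.~M.~Gelfand, B.~M.~Levitan,
On the determination of a differential equation from its spectral function,
Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{HKP97}
R.~Hempel, T.~Kriecherbauer, P.~Plankensteiner,
Discrete and Cantor spectrum for Neumann Laplacians of combs,
Math. Nachr. 188 (1997), 141--168.

\bibitem{HSS91}
R.~Hempel, L.~A.~Seco, B.~Simon,
The essential spectrum of Neumann Laplacians on some bounded singular domains,
J. Funct. Anal. 102 (1991), 448--483.

\bibitem{K62}
I.~S.~Kac,
On the multiplicity of the spectrum of a second-order differential operator,
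Soviet Math. Dokl. 3 (1962), 1035--1039.

\bibitem{K66}
T.~Kato,
Perturbation Theory for Linear Operators, Springer, Berlin, 1966.

\bibitem{KM10}
A.~Kostenko, M.~Malamud,
1-D Schr\"odinger operators with local point interactions on a discrete set,
J. Differential Equations 249 (2010), 253--304.

\bibitem{P75}
D.~B.~Pearson,
An example in potential scattering illustrating the breakdown of asymptotic completeness,
Comm. Math. Phys. 40 (1975), 125--146.

\bibitem{R17}
C.~Remling,
Toda maps, cocycles, and canonical systems, arXiv:1712.00503.

\bibitem{S92}
B.~Simon,
The Neumann Laplacian of a jelly roll,
Proc. Amer. Math. Soc. 114 (1992), 783--785.

\end{thebibliography}
\end{document}
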